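\documentclass[amsmath,amssymb,twocolumn]{revtex4}

\begin{document}

\title{Chirally Asymmetric Neutral Ground State of 2SC Quark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a color and electrically neutral state of two-flavor color superconducting quark matter in which the condensate of one chirality winds in color space while that of the other stays uniform. We work at high density, in the mean field approximation, with the diquark couplings of one-gluon exchange. Just beyond the onset of the chromomagnetic instability, this state is the absolute minimum among all slowly varying diquark and gluon fields. Its energy gain over the conventional state is twice the largest gain possible in this class with equal left- and right-handed condensates, which includes the known gluonic phases. We also find the minimum among uniform states at every coupling.
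\end{abstract}

\maketitle

Cold and dense quark matter is expected to be a color superconductor, and as long as strange quarks are absent the natural pairing pattern is the two-flavor (2SC) one \cite{review}. In a macroscopic system, such as the core of a compact star, this matter can carry neither color nor electric charge. These constraints compete with pairing, and the problem is to find the state that satisfies them at the lowest cost.

The problem has mostly been studied in Nambu--Jona-Lasinio models, in the mean field approximation (MFA) \cite{buballa}. Following a reported instability of the conventional color neutral state \cite{hjz}, Blaschke, G\'omez Dumm, Grunfeld and Scoccola proposed a state with equal condensates in the three color directions \cite{bggs}. They found it to be stable and of lower energy, and expected this to persist under electric neutrality. Buballa and Shovkovy then showed that only its two diagonal color charges vanish \cite{bs}. Once all eight are removed, it is a color rotation of the conventional state.

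Electric neutrality has a larger effect, since it separates the $u$ and $d$ Fermi surfaces by $2\delta=\mu_e$. For $\delta$ above the gap $\Delta$ it leads to the gapless (g2SC) phase \cite{g2sc}, and already for $\delta>\Delta/\sqrt2$ to a chromomagnetic instability \cite{hs}. The best known candidates beyond this threshold are the gluonic phases \cite{ghm,fuk,krs}. In the numerical comparison of Ref.~\cite{hm}, the ``cylindrical II'' and ``color-spin locked'' gluonic phases lie below the 2SC, g2SC and single plane wave states over a wide range of couplings that ends at the threshold.

All these candidates have equal left- and right-handed condensates. In this letter we drop that assumption and obtain a neutral state that lies below the gluonic phases near the threshold. Parity violation through the relative phase of the two condensates was discussed in Ref.~\cite{pr}. The work closest to ours is that of Basler and Buballa \cite{bb}, who found uniform solutions in which the two condensates have equal moduli and are rotated against each other in color, which reduces the color charge. Here it is the electric charge that the two chiralities share, and they do so unequally. The mechanism is that of a mixed phase \cite{mixed}, but the two components fill the same volume, so that there is no surface or Coulomb energy.

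We consider massless $u$ and $d$ quarks in $\beta$-equilibrium with electrons at zero temperature, with
\begin{eqnarray}
{\cal L}&=&\bar\psi\,(i\gamma^\mu D_\mu+\hat\mu\gamma^0)\,\psi-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}\nonumber\\
&&+\,G_D\sum_{\gamma}\sum_{\Gamma=i\gamma_5,\,1}
\big|\bar\psi^c_{i\alpha}\Gamma\,\epsilon^{ij}\epsilon^{\alpha\beta\gamma}\psi_{j\beta}\big|^2 .
\label{lag}
\end{eqnarray}
Gluons are treated as classical fields, as in Ref.~\cite{hm}, and mesonic mean fields are neglected, as in Ref.~\cite{bggs}. The Fierz transformation of one-gluon exchange that gives the usual scalar diquark coupling also gives the pseudoscalar one, with the same strength \cite{buballa}, and we keep both. The two chiralities then pair independently. We describe their gaps by color triplets $\Phi_L$ and $\Phi_R$, the gap matrix being $\hat\Delta_{\alpha\beta}=\epsilon_{\alpha\beta\gamma}\Phi^*_\gamma$. The models of Refs.~\cite{bggs,hm} correspond to the restriction $\Phi_L=\Phi_R$.

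Let $\Delta_0$ be the gap at $\delta=0$, and let $\delta_0>0$ be the value of $\delta$ in neutral unpaired matter. We treat them as free parameters and work to leading order in $\Delta_0/\mu$ and $\delta_0/\mu$. Energies are given in units of $\Delta_0$. Potentials per unit volume are given in units of $N\Delta_0^2$, with $N=2\mu^2/\pi^2$, and are measured from neutral unpaired matter. With $\mu_u=\mu-4\delta/3$ and $\mu_d=\mu+2\delta/3$, the free quark potential is then $-\frac53(\delta-\delta_0)^2$.

In this limit the quark determinant factorizes into one-dimensional problems along straight lines \cite{qc}. A $u$ quark moving in the direction $\vec n$ and its Nambu--Gorkov partner obey $\vec n\cdot\vec\nabla\Psi=M\Psi$, where
\begin{equation}
M=\begin{pmatrix} z+iA+i\phi & \hat\Delta\\
\hat\Delta^\dagger & -z-iA^T+i\phi^T\end{pmatrix}.
\label{M}
\end{equation}
Here $z=\omega+i\delta$, with $\omega$ the Euclidean frequency, $A=g\,\vec n\cdot\vec A^aT^a$, and $\phi(\vec x)$ is the matrix of the eight color chemical potentials. Per unit length, $\ln|\det|$ is the sum $\lambda$ of the three positive growth exponents of this equation. Each chirality contributes $-(\mu^2/\pi^2)\int d\omega\,\langle\lambda-3\omega\rangle$ to the potential, where $\omega>0$ and $\langle\dots\rangle$ is the average over $\vec x$ and $\vec n$.

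Color neutrality can be settled at once. Since $\hat\Delta^T=-\hat\Delta$, exchanging the two blocks of $-M^T$ gives back $M$ with $\phi\to-\phi$. The exponents of $-M^T$ are minus those of $M$, and the six of them add up to zero. Hence $\lambda$ is even in $\phi$, and so is the free term $-\frac N2{\rm Tr}\,\phi^2$. All eight color densities therefore vanish at every point for $\phi=0$, which we take from now on. The color charges discussed in Refs.~\cite{hjz,bggs,bs} enter the potential only at relative order $\Delta_0^2/\mu^2$, up to logarithms.

To find $\lambda$ we use the Riccati method \cite{sm}. On the growing solutions the lower component of $\Psi$ is $R$ times the upper one, with $R'=\hat\Delta^\dagger-2zR-R\hat\Delta R$, where a prime is the covariant derivative along $\vec n$. This is solved by $R_{\alpha\beta}=-\epsilon_{\alpha\beta\gamma}b_\gamma$, for which $R\hat\Delta R=(\Phi^\dagger b)R$ and ${\rm Tr}\,\hat\Delta R=2\Phi^\dagger b$. Thus
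\begin{equation}
b'=\Phi-(2z+\Phi^\dagger b)\,b ,
\label{ric}
\end{equation}
and $\lambda=3\omega+2\,{\rm Re}\,\Phi^\dagger b$ on average. The potential of neutral matter becomes
\begin{equation}
\Omega=\max_{\delta(\vec x)}\Big[-\tfrac53\big\langle(\delta-\delta_0)^2\big\rangle
+\tfrac12(f_L+f_R)\Big]+\Omega_B ,
\label{omega}
\end{equation}
where $\Omega_B\ge0$ is the chromomagnetic energy, and for each chirality
\begin{equation}
f=\langle|\Phi|^2\rangle\ln 2\Lambda-2\int_0^\Lambda d\omega\,{\rm Re}\,\langle\Phi^\dagger b\rangle .
\label{f}
\end{equation}
We have traded $G_D$ for $\Delta_0$, so that the cutoff $\Lambda$ drops out. The bracket in Eq.~(\ref{omega}) is concave in $\delta$, like any grand potential, and its maximum imposes electric neutrality at every point. Only the \emph{sum} of the left- and right-handed charges is constrained.

We begin with uniform states, that is, constant $\Phi_L$ and $\Phi_R$ of arbitrary moduli and orientations, and $\vec A=0$. For $|\Phi|=\Delta$ one has $\Phi^\dagger b=\sqrt{z^2+\Delta^2}-z$, which gives the familiar result
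\begin{equation}
f_0=\Delta^2\big[\ln\max(\Delta,\delta+\rho)-\tfrac12\big]+\delta^2-\delta\rho ,
\label{f0}
\end{equation}
with $\rho=\theta(\delta-\Delta)\sqrt{\delta^2-\Delta^2}$. Since $\Omega$ grows without bound at large gaps, its minimum is attained, and there each chirality satisfies $\partial f_0/\partial\Delta=0$. This equation has three solutions:
\begin{itemize}
\item unpaired (U): $\Delta=0$ and $f_0=0$;
\item gapped (G): $\Delta=1$ and $f_0=\delta^2-\frac12$, for $\delta\le1$;
\item gapless (S): $\Delta^2=2\delta-1$ and $f_0=\frac12(2\delta-1)^2$, for $\frac12\le\delta\le1$.
\end{itemize}
Inserting each pair into the neutrality condition $\frac{10}{3}(\delta-\delta_0)=\frac12\partial_\delta(f_L+f_R)$, we obtain $\Omega_{UU}=0$ and
\begin{equation}
\begin{array}{ll}
\Omega_{GG}=\frac52\delta_0^2-\frac12, & \delta_0\le\frac25,\\[3pt]
\Omega_{SS}=-\frac52(1-2\delta_0)^2, & \frac25\le\delta_0\le\frac12,\\[3pt]
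\Omega_{GU}=\frac57\delta_0^2-\frac14, & \delta_0\le\frac7{10},\\[3pt]
\Omega_{GS}=\Omega_{GU}+\frac{100}{7}\big(\delta_0-\frac7{20}\big)^2,\ & \frac7{20}\le\delta_0\le\frac25,\\[3pt]
\Omega_{SU}=\frac58(1-2\delta_0)^2, & \frac12\le\delta_0\le\frac7{10}.
\end{array}
\label{list}
\end{equation}
The first two lines are the conventional 2SC and g2SC phases. The last two never lie below $GU$ and $UU$, respectively. The difference $\Omega_{SS}-\Omega_{GU}$ is concave in $\delta_0$ and equals $1/28$ and $1/14$ at the ends of its range, so it is positive throughout.

The absolute minimum among uniform states is therefore the half-paired state $GU$, in which only one chirality condenses, whenever
\begin{equation}
0.374\simeq\sqrt{7/50}<\delta_0<\sqrt{7/20}\simeq0.592 .
\label{window}
\end{equation}
Below this window the minimum is the 2SC state, and above it the unpaired one. The g2SC state is never the minimum.

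We now admit gluon fields and space-dependent condensates. In the 2SC state $\delta=5\delta_0/2$, so the chromomagnetic instability sets in when
\begin{equation}
r\equiv\frac{5\,\delta_0}{\sqrt2}-1
\end{equation}
becomes positive. For small $r>0$ we write $\Phi_\chi=(1+\sigma_\chi)\,\zeta_\chi$, with $\chi=L,R$ and $|\zeta_\chi|=1$. We call a configuration \emph{slowly varying} if $\zeta_\chi$, $\sigma_\chi/r$ and $g\vec A^a/\sqrt r$ are smooth periodic functions of $\sqrt r\,\vec x$ that stay bounded, with their derivatives, as $r\to0$. They are otherwise arbitrary. In particular the color directions may sweep through finite angles, and the gluon field need not be a pure gauge.

Our main result is that every slowly varying configuration obeys
\begin{equation}
\Omega-\Omega_{\rm 2SC}\ \ge\ -r^2+O(r^3),
\label{main}
\end{equation}
and that equality is reached by the half-twisted state
\begin{eqnarray}
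\Phi_L&=&(1-2r)\,(\cos qx_3,\ \sin qx_3,\ 0),\qquad q^2=12\,r,\nonumber\\
\Phi_R&=&(0,0,1),\qquad \vec A=0,
\label{state}
\end{eqnarray}
in which $\delta=(1-2r)/\sqrt2$. If instead $\Phi_L=\Phi_R$ is imposed, the sharp bound is
\begin{equation}
\Omega-\Omega_{\rm 2SC}\ \ge\ -\tfrac12r^2+O(r^3).
\label{even}
\end{equation}

To prove this we expand $f$ to fourth order in gradients. We first take $\Phi=\zeta$, with $\zeta^\dagger\zeta'=0$ and constant $\delta<1$. In terms of $y=\zeta^\dagger b$ and $s=2z+y$, Eq.~(\ref{ric}) reads $b'+sb=\zeta$. Without gradients, $s=s_0=z+\sqrt{z^2+1}$ and $y=1/s_0$. Deviations from this solution relax at the rates $s_0$ and $s_0+1/s_0$, whose real parts are at least $\sqrt{1-\delta^2}$ for all $\omega\ge0$. The iteration
\begin{equation}
b=\sum_{k\ge0}(-s^{-1}\partial)^k\,s^{-1}\zeta ,
\end{equation}
with $\partial$ the covariant derivative along the line, is thus an asymptotic expansion uniform in $\omega$.

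Let $w=|\zeta'|^2=-\zeta^\dagger\zeta''$ and $s=s_0+\eta$, so that $y=1/s_0+\eta$. At second order we get $\eta=-w/[s_0(1+s_0^2)]$. Through fourth order, derivatives of $s$ produce only total derivatives. Odd orders cancel between $\vec n$ and $-\vec n$, and $\zeta^\dagger\zeta''''$ averages to $|\zeta''|^2$. Therefore
\begin{equation}
\langle y\rangle=\Big\langle\frac1s-\frac{w}{s^3}+\frac{|\zeta''|^2}{s^5}\Big\rangle ,
\end{equation}
up to terms of sixth order. Expanding in $\eta$, and using its second-order value in the products $\eta^2$ and $w\eta$, we find
\begin{equation}
\Big(1+\frac1{s_0^2}\Big)\langle\eta\rangle=
\Big\langle\frac{|\zeta''|^2}{s_0^5}-\frac{w}{s_0^3}
-\frac{(3s_0^2+2)\,w^2}{s_0^5(1+s_0^2)^2}\Big\rangle .
\end{equation}
Since $2\,dz=(1+s_0^{-2})\,ds_0$, the frequency integral in Eq.~(\ref{f}) is elementary. It gives
\begin{equation}
f-f_0={\rm Re}\,\Big\langle\frac{w}{2s_0^2}-\frac{|\zeta''|^2}{4s_0^4}
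+\frac{w^2}{2s_0^4(1+s_0^2)}\Big\rangle ,
\end{equation}
evaluated at the lower endpoint $s_0=e^{i\alpha}$. Restoring the modulus $\Delta$ by scaling, so that $\sin\alpha=\delta/\Delta$, we obtain
\begin{eqnarray}
f&=&f_0+\tfrac12\cos2\alpha\,\langle w\rangle\nonumber\\
&&+\,\frac{1}{4\Delta^2}\Big\langle\frac{\cos5\alpha}{\cos\alpha}\,w^2-\cos4\alpha\,|\zeta''|^2\Big\rangle .
\label{grad}
\end{eqnarray}
As a check, a constant field $gA^6_3$ in Eq.~(\ref{grad}) gives the known Meissner mass, $m_M^2=(g^2\mu^2/6\pi^2)(1-2\delta^2/\Delta^2)$ \cite{hs,krs}.

At the threshold $\alpha=\pi/4$, and the last line of Eq.~(\ref{grad}) becomes a perfect square,
\begin{equation}
\tfrac14\big\langle|\zeta''|^2-w^2\big\rangle=\tfrac14\big\langle|\zeta''+w\zeta|^2\big\rangle .
\end{equation}
This is what makes an exact minimization possible.

Two effects were left out above. First, $\Delta=1+\sigma$ and $\delta=1/\sqrt2+h$ depend on position. Since $\sigma$ and $h$ are $O(r)$, to order $r^2$ they enter only through local substitution and total derivatives. Second, $\vec V=i\zeta^\dagger\vec D\zeta$ need not vanish. A constant $\vec V$ shifts $\delta$ by $\pm\vec n\cdot\vec V/2$, which by Eq.~(\ref{f0}) costs $V^2/12$. After integration by parts, every other term containing $\vec V$, including those with gradients of $\sigma$ or $h$, is $O(r^{3/2}|V|)$. Together these terms are at least $\langle V^2\rangle/24-O(r^3)$, and they are absent if $\vec V=0$. A dynamical photon would change nothing here: its vector potential only shifts $\vec V$ and adds a positive magnetic energy, and the field energy of $h$ is $O(r^3)$.

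Let $W=\frac13\sum_i|D_i\zeta|^2$ be the average of $w$ over $\vec n$. Using $f_0=\delta^2-\frac12+\sigma^2$ and $\cos2\alpha=2\sigma-2\sqrt2\,h$, valid to the required order, we have for each chirality
\begin{equation}
f=\big\langle\delta^2-\tfrac12+\sigma^2+W(\sigma-\sqrt2\,h)\big\rangle+P+O(r^3).
\label{fchi}
\end{equation}
Here $P\ge0$ collects the perfect square and the $\vec V$ terms. It vanishes if $\vec V=0$ and $\zeta''=-w\zeta$ along all lines.

We insert this into Eq.~(\ref{omega}) and set $\bar W=(W_L+W_R)/2$. Apart from the constant $\Omega_{\rm 2SC}=\Omega_{GG}$, the terms that depend on $h$ are
\begin{equation}
-\tfrac23\big(h-r/\sqrt2\big)^2-\sqrt2\,\bar W h .
\end{equation}
They are maximal at $\sqrt2\,h=r-\frac32\bar W$, where they equal $-r\bar W+\frac34\bar W^2$. We then write $\sigma^2+W\sigma=(\sigma+W/2)^2-W^2/4$ and $W_L^2+W_R^2=4\bar W^2-2W_LW_R$. The outcome is
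\begin{eqnarray}
\Omega-\Omega_{\rm 2SC}&=&-r^2+\Big\langle\big(\tfrac12\bar W-r\big)^2+\tfrac14W_LW_R\Big\rangle\nonumber\\
&&+\,\tfrac12\sum_\chi\Big[\big\langle(\sigma_\chi+\tfrac12W_\chi)^2\big\rangle+P_\chi\Big]\nonumber\\
&&+\,\Omega_B+O(r^3).
\label{sos}
\end{eqnarray}

Every displayed term after $-r^2$ is nonnegative, which proves Eq.~(\ref{main}). The state (\ref{state}) has $W_L=q^2/3=4r$, $W_R=0$, $\sigma_\chi=-W_\chi/2$, $\vec V_\chi=0$, $\zeta_\chi''=-w_\chi\zeta_\chi$ and $\Omega_B=0$. All these terms thus vanish, and the bound is attained. Conversely, any minimizer must have $W_L+W_R=4r$ and $W_LW_R=0$ everywhere at leading order, so that it breaks parity.

If $\Phi_L=\Phi_R$, then $W_L=W_R=W$ and the right-hand side of the first line of Eq.~(\ref{sos}) equals $-\frac12r^2+\frac12\langle(W-r)^2\rangle$. This proves Eq.~(\ref{even}). That bound is attained when both chiralities follow the same spiral with $q^2=3r$, which is gauge equivalent to the cylindrical II phase. The color-spin locked phase also has $P=0$, and differs at this order only by its magnetic energy. Near the threshold, these gluonic phases thus cannot be improved by any slowly varying texture or gluon field with $\Phi_L=\Phi_R$, while the half-twisted state gains twice as much.

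The reason is visible in the derivation. The response of the gap contributes $-W^2/4$ for each chirality separately, which favors concentrating the twist in one of them. The penalty from neutrality, $\frac34\bar W^2$, depends only on the total.

Being an absolute minimum, the half-twisted state is stable at this order against all slowly varying diquark and gluon fluctuations. Meissner masses require a separate look, since they are defined at fixed gaps and chemical potentials. With $\sigma_L=-2r$, $\sigma_R=0$ and $h=-\sqrt2\,r$ held fixed, the coefficient of $W_L$ in Eq.~(\ref{fchi}) vanishes. The potential then depends on the gluon field only through $r\langle W_R\rangle+\frac12(P_L+P_R)+\Omega_B\ge0$, which is zero at $\vec A=0$. No Meissner mass is imaginary at this order.

The two chiralities also have different quasiparticle modes. The right-handed ones are those of the 2SC phase. For the left-handed ones, in the color frame that rotates with $\zeta_L$, the Hamiltonian splits into $3\times3$ blocks with eigenvalue equation
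\begin{equation}
(E-\xi)(E^2-\xi^2-\Delta_L^2)=q^2n_3^2\,(E+\xi),
\end{equation}
where $\xi=\pm(|\vec p\,|-\mu)$ and the energies are $E\pm\delta$. For small $q$ two of the three branches stay gapped. The third has $E\simeq\xi\,(1-2q^2n_3^2/\Delta_L^2)$. The Fermi surfaces of the unpaired left-handed quarks thus acquire a quadrupole deformation, while the right-handed ones remain spherical.

These results have three limitations.

First, they hold at leading order at high density. In pure two-flavor matter $\delta_0\simeq\mu/10$, and the corrections at the threshold need not be small. The effect does not hinge on the coefficient $5/3$ in Eq.~(\ref{omega}), however. If it is replaced by any $a$ with $1<a<2$, the term $\frac34\bar W^2$ becomes $\bar W^2/[2(a-1)]$, and the ratio of the two gains becomes $(3-a)/(4-2a)>1$.

Second, instantons, and gluon exchange beyond leading order \cite{msw}, tend to lock the two condensates together, as also noted in Ref.~\cite{bb}. Suppose that a term $\frac\kappa4\langle|\Phi_L-\Phi_R|^2\rangle$ is added to $\Omega$. It costs $\kappa/2$ in the half-twisted state, which still beats the bound (\ref{even}) if $\kappa<r^2$. The half-paired state is more robust. Its potential becomes $\frac57\delta_0^2-\frac14e^{-\kappa}$, so at $\delta_0=\frac12$ it remains below the g2SC and unpaired states for $\kappa<\ln\frac75$. We do not claim that these conditions are met in QCD at compact star densities.

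Third, each minimization holds within its stated class. Equation~(\ref{window}) refers to uniform states only, and gluonic phases may lie lower there. Equation~(\ref{main}) does not cover condensates or gluon fields that vary on the scale $1/\Delta_0$, such as crystals and soliton lattices \cite{crystal}, or gluon fields of order $\Delta_0/g$.

In summary, we have found 2SC states that are neutral with respect to the electric charge and all eight color charges, and that lie below the conventional ones. They are obtained by letting the two chiralities share the neutrality constraint unequally. Among uniform states, pairing of a single chirality replaces the gapless phase. Just beyond the chromomagnetic threshold, the minimum over all slowly varying diquark and gluon fields is a color spiral of a single chirality. It lies $2\mu^2\Delta_0^2r^2/\pi^2$ below the conventional state, twice as far as the best gluonic phase.

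\begin{thebibliography}{99}

\bibitem{review} M. G. Alford, A. Schmitt, K. Rajagopal and T. Sch\"afer, Rev. Mod. Phys. {\bf 80}, 1455 (2008).

\bibitem{buballa} M. Buballa, Phys. Rep. {\bf 407}, 205 (2005).

\bibitem{hjz} L. He, M. Jin and P. Zhuang, hep-ph/0505061.

\bibitem{bggs} D. Blaschke, D. G\'omez Dumm, A. G. Grunfeld and N. N. Scoccola, hep-ph/0507271.

\bibitem{bs} M. Buballa and I. A. Shovkovy, Phys. Rev. D {\bf 72}, 097501 (2005).

\bibitem{g2sc} I. Shovkovy and M. Huang, Phys. Lett. B {\bf 564}, 205 (2003).

\bibitem{hs} M. Huang and I. A. Shovkovy, Phys. Rev. D {\bf 70}, 051501(R) (2004); {\bf 70}, 094030 (2004).

\bibitem{ghm} E. V. Gorbar, M. Hashimoto and V. A. Miransky, Phys. Lett. B {\bf 632}, 305 (2006); Phys. Rev. D {\bf 75}, 085012 (2007). These papers give a Ginzburg--Landau expansion near the threshold for particular constant gluon fields.

\bibitem{fuk} K. Fukushima, Phys. Rev. D {\bf 73}, 094016 (2006).

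\bibitem{krs} O. Kiriyama, D. H. Rischke and I. A. Shovkovy, Phys. Lett. B {\bf 643}, 331 (2006).

\bibitem{hm} M. Hashimoto and V. A. Miransky, arXiv:0705.2399.

\bibitem{pr} R. D. Pisarski and D. H. Rischke, nucl-th/9906050.

\bibitem{bb} H. Basler and M. Buballa, arXiv:0912.3411.

\bibitem{mixed} I. Shovkovy, M. Hanauske and M. Huang, Phys. Rev. D {\bf 67}, 103004 (2003); S. Reddy and G. Rupak, Phys. Rev. C {\bf 71}, 025201 (2005).

\bibitem{qc} G. Eilenberger, Z. Phys. {\bf 214}, 195 (1968); \v{S}. Kos and M. Stone, Phys. Rev. B {\bf 59}, 9545 (1999).

\bibitem{sm} N. Schopohl and K. Maki, Phys. Rev. B {\bf 52}, 490 (1995).

\bibitem{msw} V. A. Miransky, I. A. Shovkovy and L. C. R. Wijewardhana, hep-ph/0003327.

\bibitem{crystal} J. A. Bowers and K. Rajagopal, Phys. Rev. D {\bf 66}, 065002 (2002); D. Nickel and M. Buballa, arXiv:0811.2400.

\end{thebibliography}

\end{document}
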